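\documentclass[10pt]{amsart}

\usepackage[hmargin=1in,height=8.6in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\Zq}{Z^{(q)}}

\begin{document}

\title[A short proof of fluctuation identities under killing by additive functionals]{A short proof of the fluctuation identities for spectrally negative L\'evy processes killed by additive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

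\begin{abstract}
In this paper, we give a short proof of the theorem of Noba and P\'erez \cite{NP} that expresses the two-sided exit identities and the resolvent of a spectrally negative L\'evy process, killed by an arbitrary positive co-natural additive functional, through solutions of Volterra equations. All three identities come from one Feynman--Kac equation, for bounded and unbounded variation at once. The potential of the additive functional, which enters this equation, is computed by squeezing it between two first passage expectations. The proof rests on the strong Markov property and the classical scale function identities. It needs no local times, no induction on atoms and no approximation of the functional.

\medskip
\noindent MSC 2020 Subject Classifications: 60G51, 60J45, 60J55.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy process without positive jumps cannot pass above a level without visiting it. Because of this, its exit problems and potential measures can be written with two families of functions, the scale functions $\Wq$ and $\Zq$. Accounts of this theory are given by Kuznetsov et al.~\cite{KKR} and Kyprianou~\cite{K}.

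The same formulas survive when the constant killing rate $q$ is replaced by killing that depends on the path. Li and Palmowski~\cite{LP} proved this for killing at a rate $\omega(X_t)$, where the new scale functions solve Volterra equations. Li and Zhou~\cite{LZ} treated killing by the local times at finitely many levels, for processes of unbounded variation. Volterra equations of the same kind describe the scale functions of time-changed processes; see Noba~\cite{N}.

Recently, Noba and P\'erez~\cite{NP} unified the results of \cite{LP,LZ}. For any positive co-natural additive functional (PcNAF) $A$, they found the two exit identities and the resolvent on an interval for the process killed by $A$. The Volterra equations are now driven by a measure $\bT(\nu_A)$, which differs from the Revuz measure $\nu_A$ only in the size of its atoms. Their proof has four stages. The potential theory of right processes \cite{BB} is used to show that $\nu_A$ is Radon and that $A$ is a mixture of local times. The identities are next proved for finitely many atoms by induction, and then extended to countably many atoms. Lastly, the diffuse part of $\nu_A$ is approximated by Poisson random measures, which requires $L^2$ estimates for random Volterra equations.

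Our aim is to prove the same results, Theorems 4.1--4.3 of \cite{NP}, in full generality and without any of these stages. No result of \cite{LP,LZ,NP} is used. The argument has two steps.

In the first step, we compute the expected discounted mass that $dA$ gives to the times when $X$ lies in a short interval $(a,a')$. Since there are no positive jumps, this mass is an exponential function of the starting point below $a$, and it is dominated by the same exponential everywhere. Stopping at the first passage below $a$ therefore gives a lower bound, and stopping at the first passage below $a'$ gives an upper bound. Both bounds are explicit in $\Wq$, and they meet as the interval shrinks. This identifies the potential of $A$ from every starting point, as well as the jumps of $A$.

In the second step, the chain rule for $e^{A_t}$ relates expectations with and without killing. The correction for jumps in the chain rule is exactly the map $\bT$. The Green function of an interval is a product of two functions of one variable minus the kernel $\Wq(x-z)$, so the relation is a Volterra equation with one unknown constant. That constant is read off at the upper endpoint.

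Several ingredients are classical. The relation in the second step is the Feynman--Kac equation; see Fitzsimmons and Pitman~\cite{FP} for Kac's method and Ying~\cite{Y} for discontinuous functionals. Its reduction to a Volterra equation follows the pattern of \cite{LP} in the absolutely continuous case. The formula reached in the first step is an instance of the representation of Revuz~\cite{R} (see also \cite[Theorem V.5]{B}), although we do not appeal to it. What we add is the elementary proof of that formula by two passage times, and the observation that with it the Feynman--Kac argument applies directly to every PcNAF.

The rest of the paper is arranged as follows. Section~\ref{sec:pre} lists the classical facts that we use, and Section~\ref{sec:af} defines PcNAFs and their Revuz measures. The identities of \cite{NP} are stated in Section~\ref{sec:main}. In Section~\ref{sec:aux} we derive the Feynman--Kac equation and compute the potential of $A$, and in Section~\ref{sec:proof} we combine the two. Appendix~\ref{app} solves the Volterra equation.

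\section{Preliminaries}\label{sec:pre}

\subsection{Spectrally negative L\'evy processes}
Let $X=\{X_t:t\ge0\}$ be a L\'evy process with no positive jumps such that $-X$ is not a subordinator. We regard it as a strong Markov process, with laws $\p_x$, shift operators $\theta_t$ and the usual augmentation of its natural filtration. A function on $\R$ is called measurable if it is universally measurable. For $\lambda,q\geq0$ and $a\in\R$, put
\begin{gather*}
\psi(\lambda):=\log\E_0[e^{\lambda X_1}],\qquad \Phi(q):=\sup\{\lambda\ge0:\psi(\lambda)=q\},\\
\tau_a^+:=\inf\{t\ge0:X_t>a\},\qquad \tau_a^-:=\inf\{t\ge0:X_t<a\}.
\end{gather*}
A term evaluated at a stopping time is understood to be zero when that time is infinite.

For $x\le b$ we have $X_{\tau_b^+}=b$ on $\{\tau_b^+<\infty\}$, $\p_x$-a.s., and by \cite[Theorem 3.12]{K},
\begin{equation}\label{up}
\E_x\big[e^{-q\tau_b^+}\big]=e^{-\Phi(q)(b-x)}.
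\end{equation}
In particular $\tau_b^+=0$, $\p_b$-a.s. For $x<b$, the continuity of \eqref{up} in $b$ shows that $\tau_a^+\uparrow\tau_b^+$ a.s.\ as $a\uparrow b$, and hence
\begin{equation}\label{strict}
X_t<b\quad\text{for all }t<\tau_b^+,\qquad \p_x\text{-a.s.}
\end{equation}

\subsection{Scale functions}
The facts recalled up to \eqref{free} can be found in \cite[Chapter 8]{K} and in \cite[Sections 1--3]{KKR}. For $q\ge0$, the scale function $\Wq$ vanishes on $(-\infty,0)$. On $[0,\infty)$ it is non-negative, continuous and strictly increasing, with Laplace transform $1/(\psi(\lambda)-q)$ for $\lambda>\Phi(q)$. Thus $\Wq$ is right-continuous on $\R$. We have $\Wq(0)=1/\bd$ if $X$ has bounded variation with drift $\bd$, and $\Wq(0)=0$ otherwise. For each $x$, the map $q\mapsto\Wq(x)$ is continuous and non-decreasing. Put $\Zq(x):=1+q\int_0^x\Wq(y)\,dy$.

For $c<b$, $x\in[c,b]$ and measurable $f\ge0$,
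\begin{align}
\E_x\big[e^{-q\tau_b^+};\tau_b^+<\tau_c^-\big]&=\frac{\Wq(x-c)}{\Wq(b-c)},\label{cl1}\\
\E_x\big[e^{-q\tau_c^-};\tau_c^-<\tau_b^+\big]&=\Zq(x-c)-\frac{\Wq(x-c)}{\Wq(b-c)}\Zq(b-c),\label{cl2}\\
\E_x\bigg[\int_0^{\tau_b^+\wedge\tau_c^-}e^{-qt}f(X_t)\,dt\bigg]&=\int_\R G^{(q)}(x,z)f(z)\,dz,\label{cl3}
\end{align}
where
\begin{equation}\label{green}
G^{(q)}(x,z):=1_{[c,b]}(z)\bigg(\frac{\Wq(x-c)}{\Wq(b-c)}\Wq(b-z)-\Wq(x-z)\bigg).
\end{equation}
For $q>0$, the function $e^{-\Phi(q)x}\Wq(x)$ is non-decreasing and tends to $\Phi'(q)\in(0,\infty)$ as $x\to\infty$. Moreover, the measure $\int_0^\infty e^{-qt}\p_x(X_t\in dz)\,dt$ has the density
\begin{equation}\label{free}
r^{(q)}(x,z):=\Phi'(q)e^{\Phi(q)(x-z)}-\Wq(x-z).
\end{equation}

We record one well-known consequence. For $q>0$, let
\[
k(x):=1-\frac{e^{-\Phi(q)x}\Wq(x)}{\Phi'(q)},\qquad\text{so that}\qquad r^{(q)}(x,z)=\Phi'(q)e^{\Phi(q)(x-z)}k(x-z).
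\]
The function $k:\R\to[0,1]$ is non-increasing and right-continuous, and
\begin{equation}\label{down}
\E_x\Big[e^{-q\tau_a^-+\Phi(q)X_{\tau_a^-}}\Big]=e^{\Phi(q)x}k(x-a),\qquad x,a\in\R.
\end{equation}
This is trivial for $x<a$. For $x\geq a$, stop the martingale $e^{-qt+\Phi(q)X_t}$ at $\tau_a^-\wedge\tau_b^+$, up to which it is bounded, use \eqref{cl1} and let $b\to\infty$. Since $X_{\tau_a^-}\le a$, identity \eqref{down} also shows that $0\le r^{(q)}\le\Phi'(q)$.

\section{Additive functionals and their Revuz measures}\label{sec:af}

As in \cite{BB,NP}, a PcNAF is an adapted process $A=\{A_t:t\geq0\}$ with the following properties, which hold on a set that is stable under the shifts and has probability one under every $\p_x$.
\begin{enumerate}
\item The paths of $A$ are finite, non-decreasing and right-continuous, and $A_0=0$.
\item $A_{s+t}=A_s+A_t\circ\theta_s$ for all $s,t\geq0$.
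\item $A_t-A_{t-}=f_A(X_t)$ for all $t>0$, where $f_A:\R\to[0,\infty)$ is a fixed measurable function.
\end{enumerate}
The Revuz measure of $A$ is defined on Borel sets $B$ by
\[
\nu_A(B):=\lim_{t\downarrow0}\frac{M_B(t)}{t},\qquad M_B(t):=\int_\R\E_x\bigg[\int_{(0,t]}1_B(X_s)\,dA_s\bigg]dx,
\]
and for $q>0$ the potential of $A$ is the kernel
\[
U^{(q)}_A(x,B):=\E_x\bigg[\int_{(0,\infty)}e^{-qt}1_B(X_t)\,dA_t\bigg].
\]
Lebesgue measure is invariant for $X$, so the Markov property gives $M_B(s+t)=M_B(s)+M_B(t)$. As $M_B$ is monotone, $M_B(t)=t\nu_A(B)$ for all $t>0$, the value $\infty$ being allowed. Integrating against $q^2e^{-qt}dt$, we obtain
\begin{equation}\label{revuz}
\nu_A(B)=q\int_\R U_A^{(q)}(x,B)\,dx.
\end{equation}

The next proposition contains all that we need to know about $\nu_A$. It is proved in Section~\ref{sec:pot}.

\begin{proposition}\label{prop:pot}
For every PcNAF $A$, the measure $\nu_A$ is Radon. Moreover, for all $q>0$ and $x\in\R$,
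\begin{equation}\label{pot}
U_A^{(q)}(x,dz)=r^{(q)}(x,z)\,\nu_A(dz)\qquad\text{and}\qquad f_A(x)=\Wq(0)\,\nu_A\{x\}.
\end{equation}
\end{proposition}

\section{Main results}\label{sec:main}

In this section we define the generalized scale functions and state the identities of \cite{NP}. Let $\nu$ be a Radon measure on $\R$ with diffuse part $\nu^d$. If $X$ has unbounded variation, put $\bT(\nu):=\nu$. Otherwise put
\[
\bT(\nu):=\nu^d+\sum_{z}\bd\big(1-e^{-\nu\{z\}/\bd}\big)\delta_z.
\]
In both cases $\bT(\nu)\le\nu$. The proof of the following result is given in Appendix~\ref{app}.

\begin{proposition}\label{prop:volt}
Let $\nu$ be a Radon measure, $\mu=\bT(\nu)$, $q\ge0$ and $c<b$. On the bounded measurable functions on $[c,b]$, with the supremum norm, define
\[
\cK H(x):=\int_{[c,x]}\Wq(x-z)H(z)\,\mu(dz).
\]
Then $\cR:=\sum_{n\ge0}\cK^n$ converges in operator norm. Hence, for every bounded measurable $h$, the equation $H=h+\cK H$ has exactly one bounded measurable solution, namely $H=\cR h$.
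\end{proposition}

As the interval is arbitrary, for each $y\in\R$ there is a unique locally bounded solution of
\begin{equation}\label{eqW}
\Wq_\mu(x,y)=\Wq(x-y)+\int_{[y,x]}\Wq(x-z)\Wq_\mu(z,y)\,\mu(dz),\qquad x\ge y.
\end{equation}
We set $\Wq_\mu(x,y):=0$ for $x<y$. By uniqueness,
\begin{equation}\label{series}
\Wq_\mu(\cdot,y)=\cR\big[\Wq(\cdot-y)\big]\quad\text{on }[c,b],\qquad y\in[c,b].
\end{equation}
The series shows that $\Wq_\mu$ is bounded and jointly measurable on $[c,b]^2$, and that $\Wq_\mu(b,c)\ge\Wq(b-c)>0$. We may therefore define
\begin{equation}\label{defZ}
\Zq_\mu(x,c):=1+\int_{[c,x]}\Wq_\mu(x,y)\,\big(\mu(dy)+q\,dy\big).
\end{equation}

In the three theorems below, $A$ is an arbitrary PcNAF, $\mu=\bT(\nu_A)$, $q\ge0$, $c<b$ and $x\in[c,b]$. The first concerns the exit upwards.

\begin{theorem}[{\cite[Theorem 4.1]{NP}}]\label{thm:up}
We have
\[
\E_x\Big[e^{-q\tau_b^+-A_{\tau_b^+}};\tau_b^+<\tau_c^-\Big]=\frac{\Wq_\mu(x,c)}{\Wq_\mu(b,c)}.
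\]
\end{theorem}

The second concerns the exit downwards.

\begin{theorem}[{\cite[Theorem 4.2]{NP}}]\label{thm:down}
We have
\[
\E_x\Big[e^{-q\tau_c^--A_{\tau_c^-}};\tau_c^-<\tau_b^+\Big]=\Zq_\mu(x,c)-\frac{\Wq_\mu(x,c)}{\Wq_\mu(b,c)}\Zq_\mu(b,c).
\]
In addition, $\Zq_\mu(\cdot,c)$ is the only locally bounded solution of
\begin{equation}\label{eqZ}
\Zq_\mu(y,c)=\Zq(y-c)+\int_{[c,y]}\Wq(y-z)\Zq_\mu(z,c)\,\mu(dz),\qquad y\ge c.
\end{equation}
\end{theorem}

The third gives the resolvent.

\begin{theorem}[{\cite[Theorem 4.3]{NP}}]\label{thm:res}
For every bounded measurable $f\ge0$,
\[
\E_x\bigg[\int_0^{\tau_b^+\wedge\tau_c^-}e^{-qt-A_t}f(X_t)\,dt\bigg]
=\int_c^bf(y)\bigg(\frac{\Wq_\mu(x,c)}{\Wq_\mu(b,c)}\Wq_\mu(b,y)-\Wq_\mu(x,y)\bigg)dy.
\]
\end{theorem}

\begin{remark}
The one-sided identities in \cite[Sections 4.1 and 4.2]{NP} are deduced there from these theorems by letting $c\to-\infty$ or $b\to\infty$. We do not repeat those deductions.
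\end{remark}

\section{Some preliminary results}\label{sec:aux}

We first derive the Feynman--Kac equation, which uses only the definition of a PcNAF. We then prove Proposition~\ref{prop:pot} and transfer it to the process stopped on leaving an interval. Throughout, $A$ is a PcNAF and
\[
\beta(z):=\frac{1-e^{-f_A(z)}}{f_A(z)},\qquad\text{with }\beta(z):=1\text{ if }f_A(z)=0.
\]
Note that $e^{-f_A}\le\beta\le1$.

\subsection{The Feynman--Kac equation}
Let $D\subset\R$ be closed and $\tau:=\inf\{t\ge0:X_t\notin D\}$. For $q\ge0$ and measurable $f,g\ge0$, put
\begin{equation}\label{defv}
Y:=\int_0^\tau e^{-qt-A_t}f(X_t)\,dt+e^{-q\tau-A_\tau}g(X_\tau),\qquad v(x):=\E_x[Y].
\end{equation}
Let $Y_0$ and $v_0$ be the same quantities with $A$ replaced by $0$.

\begin{lemma}\label{lem:FK}
For every $x\in\R$,
\[
v_0(x)=v(x)+\E_x\bigg[\int_{(0,\tau]}e^{-qs}v(X_s)\beta(X_s)\,dA_s\bigg].
\]
\end{lemma}

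\begin{proof}
At a jump time $s$ of $A$ we have $e^{A_s}-e^{A_{s-}}=e^{A_s}\beta(X_s)(A_s-A_{s-})$, and at all other times $s>0$ we have $\beta(X_s)=1$. The chain rule for Stieltjes integrals thus reads $e^{A_t}=1+\int_{(0,t]}e^{A_s}\beta(X_s)\,dA_s$, that is,
\[
1=e^{-A_t}+\int_{(0,t]}e^{-(A_t-A_s)}\beta(X_s)\,dA_s,\qquad t\geq0.
\]
Integrate this over $t\in[0,\infty)$ against $e^{-qt}\big(f(X_t)1_{\{t<\tau\}}dt+g(X_t)\delta_\tau(dt)\big)$. For $s\le t\le\tau$ we have $A_t-A_s=A_{t-s}\circ\theta_s$ and $\tau=s+\tau\circ\theta_s$, so Tonelli's theorem gives
\[
Y_0=Y+\int_{(0,\tau]}e^{-qs}(Y\circ\theta_s)\beta(X_s)\,dA_s.
\]
On taking expectations, we may replace $Y\circ\theta_s$ by $v(X_s)$. Indeed, $\int F(s)\,dA_s=\int_0^\infty F(\sigma_u)1_{\{\sigma_u<\infty\}}du$ for $F\geq0$, where $\sigma_u:=\inf\{t:A_t>u\}$, and the strong Markov property applies at each stopping time $\sigma_u$.
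\end{proof}

\subsection{Proof of Proposition \ref{prop:pot}}\label{sec:pot}
Fix $q>0$ and write $U=U_A^{(q)}$ and $\Phi=\Phi(q)$.

(i) We first show that $U(x,\cdot)$ is finite on bounded sets. Take $D=\R$, $f=1$ and $g=0$ in Lemma~\ref{lem:FK}. This gives $\int\beta(z)v(z)\,U(x,dz)\le1/q$, where $v(z)=\E_z[\int_0^\infty e^{-qt-A_t}dt]$. Let $a<z\le b$. Under $\p_a$, the functional $A$ jumps by $f_A(z)$ at time $\tau_z^+$, so the strong Markov property yields
\[
\beta(z)v(z)\ge e^{-f_A(z)}v(z)\ge\E_a\bigg[\int_{\tau_z^+}^\infty e^{-qt-A_t}dt\bigg]\ge\E_a\bigg[\int_{\tau_b^+}^\infty e^{-qt-A_t}dt\bigg].
\]
The last term does not depend on $z$, and it is positive because $A$ is finite and $\p_a(\tau_b^+<\infty)>0$. Hence $U(x,(a,b])<\infty$.

(ii) In this step we use upward passage times. For a Borel set $B$, put $\rho_B(x):=e^{-\Phi x}U(x,B)$. By \eqref{up} and the strong Markov property,
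\begin{equation}\label{rho}
\rho_B(x)=e^{-\Phi y}\,\E_y\bigg[\int_{(\tau_x^+,\infty)}e^{-qt}1_B(X_t)\,dA_t\bigg],\qquad y\le x.
\end{equation}
Since $x\mapsto\tau_x^+$ is non-decreasing and right-continuous, $\rho_B$ is non-increasing and, by monotone convergence, right-continuous. Let
\[
m(B):=\lim_{y\to-\infty}\rho_B(y).
\]
As an increasing limit of measures, $m$ is a measure. Because $X\le x$ on $[0,\tau_x^+]$ under $\p_y$, identity \eqref{rho} shows that
\begin{equation}\label{flat}
U(x,B)=e^{\Phi x}m(B)\qquad\text{if }B\subset(x,\infty).
\end{equation}
In particular, $m$ is Radon by (i). Adding to \eqref{rho} the jump of $A$ at $\tau_x^+$, we get, for all $B$ and $y<x$,
\begin{equation}\label{dom}
f_A(x)1_B(x)+U(x,B)=e^{\Phi(x-y)}\,\E_y\bigg[\int_{[\tau_x^+,\infty)}e^{-qt}1_B(X_t)\,dA_t\bigg]\le e^{\Phi x}\rho_B(y)\le e^{\Phi x}m(B).
\end{equation}

(iii) In this step we use downward passage times. Let $\delta>0$, $B\subset(a,a+\delta)$ and $x\in\R$. Keep only the part of $dA$ that comes after $\tau_a^-$. Since $X_{\tau_a^-}\le a$, identities \eqref{flat} and \eqref{down} give
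\[
U(x,B)\ge\E_x\Big[e^{-q\tau_a^-}U(X_{\tau_a^-},B)\Big]=e^{\Phi x}k(x-a)\,m(B).
\]
On the other hand, $X$ does not visit $B$ before $S:=\tau^-_{a+\delta}$. Hence \eqref{dom} and \eqref{down} give
\[
U(x,B)\le\E_x\Big[e^{-qS}\big(f_A(X_S)1_B(X_S)+U(X_S,B)\big)\Big]\le e^{\Phi x}k(x-a-\delta)\,m(B).
\]
Put $F_B(x):=\int_Bk(x-z)\,m(dz)$. As $k$ is non-increasing, the two bounds imply
\[
F_B(x+\delta)\le\rho_B(x)\le F_B(x-\delta).
\]
All three terms are countably additive in $B$, so these inequalities hold for every Borel set $B$ and every $\delta>0$. Like $\rho_B$, the function $F_B$ is right-continuous by monotone convergence. Therefore
\[
F_B(x)=F_B(x+)\le\rho_B(x)=\rho_B(x+)\le F_B(x),
\]
which means that
\begin{equation}\label{Um}
U(x,dz)=e^{\Phi x}k(x-z)\,m(dz)=r^{(q)}(x,z)\,\frac{e^{\Phi z}m(dz)}{\Phi'(q)}.
\end{equation}

(iv) It remains to identify $m$. Since $r^{(q)}(x,z)$ is a resolvent density that depends only on $x-z$, we have $q\int r^{(q)}(x,z)\,dx=1$. Integrating \eqref{Um} in $x$ and using \eqref{revuz}, we find $\nu_A(dz)=e^{\Phi z}m(dz)/\Phi'(q)$. Thus $\nu_A$ is Radon and the first identity in \eqref{pot} holds. For $B=\{x\}$, both inequalities in \eqref{dom} are equalities, by \eqref{strict} and \eqref{flat}. Together with \eqref{Um}, this gives
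\[
f_A(x)=e^{\Phi x}(1-k(0))\,m\{x\}=\Wq(0)\,\nu_A\{x\},
\]
which is the second identity. \qed

\subsection{The potential up to the exit time}
From now on, $c<b$, $D=[c,b]$ and $\tau=\tau_b^+\wedge\tau_c^-$. The next lemma includes a possible jump of $A$ at time $\tau$, so atoms of $\nu_A$ at or beyond the endpoints need no separate treatment.

\begin{lemma}\label{lem:green}
For $q\ge0$, $x\in[c,b]$ and measurable $h\ge0$,
\[
\E_x\bigg[\int_{(0,\tau]}e^{-qt}h(X_t)\,dA_t\bigg]=\int_{[c,b]} G^{(q)}(x,z)h(z)\,\nu_A(dz).
\]
\end{lemma}

\begin{proof}
It suffices to take $h=1_B$ for a bounded Borel set $B$. Let $q>0$. By the strong Markov property and Proposition~\ref{prop:pot}, the left-hand side equals
\[
U_A^{(q)}(x,B)-\E_x\big[e^{-q\tau}U_A^{(q)}(X_\tau,B)\big]=\int_B\Gamma(z)\,\nu_A(dz),
\]
where all terms are finite and $\Gamma(z):=r^{(q)}(x,z)-\E_x[e^{-q\tau}r^{(q)}(X_\tau,z)]$. The function $\Gamma$ does not depend on $A$. Taking $A_t=t$, whose Revuz measure is Lebesgue measure, and comparing with \eqref{cl3}, we see that $\Gamma=G^{(q)}(x,\cdot)$ almost everywhere. Now $\Gamma$ is left-continuous, since $r^{(q)}$ is bounded and left-continuous in $z$. So is $G^{(q)}(x,\cdot)$, since $\Wq$ is right-continuous and $G^{(q)}(x,c)=0$. Hence the two functions agree everywhere.

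For $q=0$, let $q\downarrow0$. Use monotone convergence on the left, and on the right use dominated convergence with $\nu_A[c,b]<\infty$ and $|G^{(q)}|\le W^{(1)}(b-c)$ for $q\le1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We prove Theorems~\ref{thm:up}, \ref{thm:down} and \ref{thm:res} together. By Proposition~\ref{prop:pot}, $\nu_A$ is Radon and $f_A(z)=\Wq(0)\nu_A\{z\}$. Comparing the definitions of $\beta$ and $\bT$, we get
\begin{equation}\label{betaT}
\beta(z)\,\nu_A(dz)=\bT(\nu_A)(dz)=\mu(dz).
\end{equation}
Let $\cK$ and $\cR$ be the operators of Proposition~\ref{prop:volt} for this measure.

(i) We start with \eqref{eqZ}. By \eqref{series} and Tonelli's theorem, for every finite measure $\xi$ on $[c,b]$,
\begin{equation}\label{super}
\cR\bigg[\int\Wq(\cdot-y)\,\xi(dy)\bigg]=\int\Wq_\mu(\cdot,y)\,\xi(dy).
\end{equation}
For $\xi(dy)=\mu(dy)+q\,dy$, this reads $\cR[\cK1+\Zq(\cdot-c)-1]=\Zq_\mu(\cdot,c)-1$, by \eqref{defZ}. Since $\cR[1-\cK1]=1$, we obtain
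\begin{equation}\label{RZ}
\cR\big[\Zq(\cdot-c)\big]=\Zq_\mu(\cdot,c).
\end{equation}
As $b$ is arbitrary, Proposition~\ref{prop:volt} gives \eqref{eqZ} and the uniqueness of its solution.

(ii) Let $\alpha,\gamma\ge0$, let $f\ge0$ be bounded and measurable, and take $g=\alpha1_{[b,\infty)}+\gamma1_{(-\infty,c]}$ in \eqref{defv}. Then, for $x\in[c,b]$,
\[
v(x)=\alpha\,\E_x\big[e^{-q\tau-A_\tau};\tau_b^+<\tau_c^-\big]+\gamma\,\E_x\big[e^{-q\tau-A_\tau};\tau_c^-<\tau_b^+\big]+\E_x\bigg[\int_0^\tau e^{-qt-A_t}f(X_t)\,dt\bigg].
\]
By \eqref{cl1}--\eqref{cl3}, there is a constant $\kappa_0$ such that
\[
v_0(x)=\kappa_0\Wq(x-c)+\gamma\Zq(x-c)-\int_c^b\Wq(x-y)f(y)\,dy.
\]
In particular $v$ is bounded on $[c,b]$, because $0\le v\le v_0$. Lemmas~\ref{lem:FK} and \ref{lem:green}, together with \eqref{betaT} and \eqref{green}, give
\[
v(x)=v_0(x)-\int_{[c,b]}G^{(q)}(x,z)v(z)\,\mu(dz)=v_0(x)-\kappa_1\Wq(x-c)+\cK v(x)
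\]
for a finite constant $\kappa_1$. Hence $v=\cR[v_0-\kappa_1\Wq(\cdot-c)]$. With $\kappa:=\kappa_0-\kappa_1$, identities \eqref{series}, \eqref{super} and \eqref{RZ} turn this into
\[
v(x)=\kappa\Wq_\mu(x,c)+\gamma\Zq_\mu(x,c)-\int_c^b\Wq_\mu(x,y)f(y)\,dy,\qquad x\in[c,b].
\]
Finally $v(b)=\alpha$, since $\tau_b^+=0$ under $\p_b$. Therefore
\[
\kappa=\frac{1}{\Wq_\mu(b,c)}\bigg(\alpha-\gamma\Zq_\mu(b,c)+\int_c^b\Wq_\mu(b,y)f(y)\,dy\bigg).
\]
The choices $(\alpha,\gamma,f)=(1,0,0)$, $(0,1,0)$ and $(0,0,f)$ give Theorems~\ref{thm:up}, \ref{thm:down} and \ref{thm:res}, respectively. \qed

\appendix

\section{Proof of Proposition \ref{prop:volt}}\label{app}

We use a weighted supremum norm, as in Bielecki~\cite{Bi}. The proof in \cite{NP} uses a weight that is exponential in $x$ and then crosses the large atoms one at a time. A weight that is exponential in $\mu[c,x)$ deals with all atoms at once.

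By the definition of $\bT$, for $z\in[c,b]$,
\[
\Wq(0)\,\mu\{z\}=1-e^{-\Wq(0)\nu\{z\}}\le\vartheta:=1-e^{-\Wq(0)\nu[c,b]}<1.
\]
For $s>0$, put $w(x):=e^{s\mu[c,x)}$. The chain rule and the inequality $e^u-1\ge u$ give
\[
w(x)-1=s\int_{[c,x)}w\,d\mu^d+\sum_{z\in[c,x)}w(z)\big(e^{s\mu\{z\}}-1\big)\ge s\int_{[c,x)}w\,d\mu.
\]
Consequently, for $x\in[c,b]$,
\[
\cK w(x)\le\Wq(0)\,\mu\{x\}\,w(x)+\Wq(b-c)\int_{[c,x)}w\,d\mu\le\Big(\vartheta+\frac{\Wq(b-c)}{s}\Big)w(x).
\]
Choose $s$ so large that the factor in parentheses is less than one. Since $\cK$ is a positive operator, it is then a strict contraction for the norm $\sup_{[c,b]}|H|/w$. This norm is equivalent to the supremum norm, because $1\le w\le e^{s\mu[c,b]}$. Hence $\sum_{n\ge0}\cK^n$ converges in operator norm, and its sum is the inverse of $I-\cK$. \qed

\end{document}
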